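\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}
\title[Homotopy types of strongly connected $k$-graphs]
{Homotopy types of strongly connected higher-rank graphs}
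\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaliszewski, Kumjian, Quigg and Sims identified the fundamental group of a
$k$-graph with that of its topological realization. We extend this
identification to the whole homotopy type, and study which homotopy types occur
for finite strongly connected $k$-graphs with no sources. Given $k\ge2$ and a
finite connected complex $Y$, we show that the realization of some such
$k$-graph admits a $k$-connected map to $Y\times\TT^{k-1}$ if and only if
$H^1(Y;\ZZ)\ne0$. In particular, the homotopy groups in degrees $2,\dots,k-1$
can be those of any finite connected complex. This remains true for aperiodic
$k$-graphs, and the range of degrees is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A higher-rank graph, or $k$-graph, is a category whose morphisms have degrees
in $\NN^k$ and factorize uniquely by degree. Kumjian and Pask \cite{KP} defined
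these objects as models for $C^*$-algebras, and Pask, Quigg and Raeburn
\cite{PQR1,PQR2} developed their fundamental groups and coverings. Kaliszewski,
Kumjian, Quigg and Sims \cite{KKQS} then attached to each $k$-graph $\Lambda$ a
CW-complex $X_\Lambda$ of dimension at most $k$. They proved that
$\pi_1(\Lambda)\cong\pi_1(X_\Lambda)$ and that $\Lambda$ and $X_\Lambda$ have
equivalent categories of coverings.

Later work has gone in two directions. The first computes and compares
invariants. The cubical homology of $\Lambda$ is the homology of $X_\Lambda$
\cite{KPS}, and Gillaspy and Wu \cite{GW} showed that it agrees with categorical
homology for all coefficient modules. Fundamental groups are studied further in
\cite{KPW,BKPS}. The second direction asks which spaces occur. Kumjian, Pask,
Sims and Whittaker \cite{KPSW} realized compact surfaces, spheres and wedges of
spheres, using $k$-graphs without directed cycles.

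At the opposite extreme are the finite strongly connected $k$-graphs, such as
those that arise from buildings and products of trees \cite{RS,LV}. Their
topology is much harder to prescribe, because a cell cannot be added locally. A
new edge creates new paths of arbitrarily large degree, all of which must
factorize, and for $k\ge3$ the factorization rules must also be associative. We
know of no earlier result that prescribes the higher homotopy groups of such
$k$-graphs.

In this paper we first note that $X_\Lambda$ is naturally homotopy equivalent to
the classifying space of the category $\Lambda$ (Theorem~\ref{thm:B}). This
extends the isomorphism of \cite{KKQS} to all degrees, but it is close to a
formal consequence of \cite{KKQS,GW}. Our main result, Theorem~\ref{thm:main},
concerns the range of this invariant. Let $k\ge2$ and let $Y$ be a finite
connected complex. We show that there is a finite strongly connected $k$-graph
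$\Lambda$ with no sources and a $k$-connected map
\[
X_\Lambda\longrightarrow Y\times\TT^{k-1}
\]
if and only if $H^1(Y;\ZZ)\neq0$. So for every finite connected complex $K$ we
can arrange that
\[
\pi_1(\Lambda)\cong\pi_1(K)\times\ZZ^k
\quad\text{and}\quad
\pi_i(X_\Lambda)\cong\pi_i(K)\ \text{ for }1<i<k.
\]
At the cost of a larger fundamental group we can make $\Lambda$ aperiodic, so
that $C^*(\Lambda)$ is simple. The isomorphisms cannot in general be extended to
$i=k$.

The proof has two parts. In Section~\ref{sec:templates} we realize an infinite
cyclic cover of $Y$ by an analogue of a $k$-graph that is graded by a
semilattice. The idea here comes from Dowker's complexes of a relation
\cite{Dowker}. In Section~\ref{sec:construction} we convert any such object into
a $k$-graph without changing its homotopy below dimension $k$. The connectivity
estimates use ascending and descending links, in the manner of Bestvina and
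Brady \cite{BB}. In Section~\ref{sec:main} we draw the consequences and say what
remains open.

\section{Background}\label{sec:background}

We write $\One=(1,\dots,1)$, and $|m|=\sum_i m_i$ for $m\in\ZZ^k$, so $|m|$ may
be negative. In any category we say that $\gamma$ goes \emph{from} $r(\gamma)$
\emph{to} $s(\gamma)$, so that composites are read from left to right. A poset
is a category with one morphism from $p$ to $q$ whenever $p\le q$. We write
$N\Cc$ for the nerve of a category $\Cc$ and $B\Cc=|N\Cc|$ for its classifying
space. Topological adjectives applied to $\Cc$ refer to $B\Cc$.

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor
$d:\Lambda\to\NN^k$ such that each morphism of degree $m+n$ is uniquely a
composite $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. It is \emph{finite} if each
$\Lambda^n=d^{-1}(n)$ is finite, and has \emph{no sources} if paths of every
degree start at every vertex. It is \emph{strongly connected} if there is a path
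from each vertex to each other one. It is \emph{aperiodic} if at every vertex
there starts an infinite path whose shifts are pairwise distinct. The
topological realization $X_\Lambda$ of \cite{KKQS} has one cube
$[0,d(\lambda)]$ for each $\lambda$ with $d(\lambda)\le\One$, attached along the
faces obtained by factorizing $\lambda$.

A map is \emph{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and
surjective on $\pi_n$. Besides the nerve theorem and the basic properties of
homotopy colimits, we use the following standard facts; see
\cite{Bjorner,BK,Quillen}.
\begin{enumerate}
\item[(F1)] A category with an initial or a terminal object is contractible. An
order-preserving self-map $f$ of a poset with $f\le\mathrm{id}$ or
$f\ge\mathrm{id}$ is homotopic to the identity.
\item[(F2)] Attaching cones to a complex along $(n-1)$-connected subcomplexes
gives an $n$-connected inclusion.
\item[(F3)] If finitely many subcomplexes and all their intersections are
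$n$-connected, then so is their union. This applies to down-sets in a poset,
since $B$ preserves their unions and intersections.
\item[(F4)] An equivariant map of free $G$-CW-complexes that is a homotopy
equivalence is an equivariant homotopy equivalence.
\end{enumerate}

\section{The homotopy type of a higher-rank graph}

Let $\gamma$ be a morphism of a small category $\Cc$. The factorizations
$\gamma=\alpha\beta$ are the objects of a category $[\gamma]$, which has a
morphism from $(\alpha,\delta\beta)$ to $(\alpha\delta,\beta)$ for each
factorization $\gamma=\alpha\delta\beta$. This category has an initial object,
and taking the middle factor gives a functor $[\gamma]\to\Cc$. An
\emph{extension} of $\gamma$ is an expression $\gamma'=\alpha\gamma\beta$. The
morphisms of $\Cc$ and their extensions form the twisted arrow category of
$\Cc$. For a simplicial map $f:S\to N\Cc$ we put
\[
S_\gamma=S\times_{N\Cc}N[\gamma].
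\]
This is functorial for extensions. We will repeatedly use the following variant
of Quillen's Theorem~A.

\begin{lem}\label{lem:fibre}
Let $f:S\to N\Cc$ be a simplicial map.
\begin{enumerate}
\item If every $S_\gamma$ is contractible, then $|f|$ is a homotopy equivalence.
\item Let $n\ge1$. Suppose that every $S_\gamma$ is $(n-1)$-connected, and that
every map from the $n$-sphere to $|S_\gamma|$ becomes null-homotopic in
$|S_{\gamma'}|$ for some extension $\gamma'$. Then $|f|$ is $(n+1)$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
Regard the projection $\hocolim_\gamma S_\gamma\to S$ as a map of bisimplicial
sets. Its fibre over a simplex $x$ is the nerve of the category of pairs
consisting of a morphism $\gamma$ and a lift of $f(x)$ to $N[\gamma]$. Such a
pair is an extension of the composite of the string $f(x)$, so this category has
an initial object. Hence the projection is a weak equivalence. The same holds
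with $N\Cc$ in place of $S$. Since each $[\gamma]$ is contractible, $|f|$ is
therefore equivalent to the inclusion
\[
A=\hocolim_\gamma|S_\gamma|\ \subset\ A'=\hocolim_\gamma\Cone|S_\gamma|.
\]
This proves (1).

For (2), note that $A'$ is built from $A$ by attaching pairs
$(\Cone|S_\gamma|,|S_\gamma|)\times(\Delta^j,\partial\Delta^j)$, which are
$(n+j)$-connected. So $(A',A)$ is $n$-connected, and $\pi_{n+1}(A',A)$ is
generated under the action of $\pi_1(A)$ by the images of the groups
$\pi_{n+1}(\Cone|S_\gamma|,|S_\gamma|)\cong\pi_n(|S_\gamma|)$. A disc
representing an element of one of these groups is homotopic in $(A',A)$ to its
image under any extension. By hypothesis some such image is trivial. Hence
$\pi_{n+1}(A',A)$ is trivial.
\end{proof}

\begin{thm}\label{thm:B}
For each $k$-graph $\Lambda$ there is a homotopy equivalence
$X_\Lambda\to B\Lambda$, natural for $k$-graph morphisms.
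\end{thm}

\begin{proof}
Let $S\subset N\Lambda$ consist of the strings of total degree at most $\One$.
The standard triangulations of the cubes identify $|S|$ naturally with
$X_\Lambda$. By unique factorization, $[\lambda]$ is the poset
$\{m\in\NN^k:m\le d(\lambda)\}$, and $S_\lambda$ triangulates the box
$[0,d(\lambda)]\subset\RR^k$. So Lemma~\ref{lem:fibre}(1) applies.
\end{proof}

The fundamental groupoid of $B\Lambda$ on its vertices is obtained by inverting
the morphisms of $\Lambda$ \cite[\S1]{Quillen}, so in degree one we recover
\cite[Corollary~4.5]{KKQS}.

\section{Templates}\label{sec:templates}

We now replace $\NN^k$ by a semilattice. This removes the bound on dimension and
leaves room to realize arbitrary complexes.

\begin{defn}\label{def:template}
A \emph{periodic semilattice} is a nonempty poset $Q$ with binary joins,
together with an automorphism $\tau$ that has finitely many orbits, such that
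for all $p,q\in Q$ we have $p<\tau^jq$ for all large $j$. A \emph{template} over
$Q$ is a nonempty category $\Cc$ with an automorphism $\tau$ and an equivariant
functor $\Cc\to Q$ such that:
\begin{enumerate}
\item if $\gamma$ lies over $q\le q'$ and $p\in[q,q']$, then $\gamma$ has a
unique factorization through an object over $p$;
\item only finitely many morphisms lie over each pair $q\le q'$; and
\item for all objects $x,y$ there is a morphism from $x$ to $\tau^jy$ for all
large $j$.
\end{enumerate}
\end{defn}

Condition (1) says that $\Cc\to Q$ is a discrete Conduch\'e fibration; see
\cite{BY} for these as generalizations of $k$-graphs. It identifies $[\gamma]$
with $[q,q']$. By (1) and (3), every morphism can be extended over any larger
interval. For all $p,q\in Q$, all but finitely many elements of $Q$ are below
$p$ or above $q$. In particular, intervals are finite lattices.

The goal of this section is the following proposition.

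\begin{prop}\label{prop:template}
Let $Y$ be a finite connected CW-complex, and let $\widetilde Y$ be the cover
determined by a surjection $\pi_1(Y)\to\ZZ$. Then there is a template $\Cc$ such
that $B\Cc$ is $\ZZ$-equivariantly homotopy equivalent to $\widetilde Y$.
\end{prop}

\subsection{Attaching discs}

An \emph{array} in a template is a $2\times2$ matrix $(\gamma_{ij})$ of four
distinct morphisms with the same endpoints. Its \emph{boundary} is the loop
$\gamma_{11}\gamma_{21}^{-1}\gamma_{22}\gamma_{12}^{-1}$.

\begin{lem}\label{lem:insert}
Let $\Cc$ be a template over $Q$, and let $I$ be a set on which $\tau$ acts with
finitely many orbits. Suppose that to each $g\in I$ we assign, equivariantly,
elements $g^-<g^+$ of $Q$ and a set of pairwise disjoint arrays over $g^-<g^+$.
Then there is a template $\Cc'\supset\Cc$ over $Q\sqcup I$ such that $B\Cc'$
deformation retracts onto $B\Cc$ with a disc attached along the boundary of each
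of these arrays. The same holds for the parts of $\Cc$ and $\Cc'$ over any
interval with endpoints in $Q$.
\end{lem}

\begin{proof}
Put $q^\pm=q$ for $q\in Q$. For distinct $p,q\in Q\sqcup I$, declare $p<q$ when
$p^+\le q^-$. Incomparable elements $p,q$ have join $p^+\vee q^+$, so
$Q\sqcup I$ is a periodic semilattice.

Partition the morphisms over $g^-<g^+$ into the given arrays and $1\times1$
matrices. These matrices are the objects over $g$. If the entries $\gamma_{ij}$
of such a matrix $w$ go from $x$ to $y$, adjoin a morphism $\alpha_i$ from $x$
to $w$ for each row and a morphism $\beta_j$ from $w$ to $y$ for each column,
subject to $\alpha_i\beta_j=\gamma_{ij}$. Apart from the new identities, each
morphism of the resulting category $\Cc'$ is uniquely of the form $\gamma$,
$\gamma\alpha$, $\beta\gamma$ or $\beta\gamma\alpha$ with $\gamma\in\Cc$. Each
morphism over $g^-<g^+$ is exactly one entry of exactly one matrix. This gives
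Definition~\ref{def:template}(1), and (2) and (3) are inherited from $\Cc$.

Let $S$ be the union of $N\Cc$ and the triangles $(\alpha_i,\beta_j)$. If
$\gamma\in\Cc'$ is an identity, then $S_\gamma$ is a point. If it lies over
$p<q$, then $S_\gamma$ is the nerve of $Q\cap[p^+,q^-]$, with triangles
$g^-<g<g^+$ each attached along one edge, and with an extra edge $p<p^+$ if
$p\in I$ and $q^-<q$ if $q\in I$. This is contractible, so $|S|$ is a
deformation retract of $B\Cc'$ by Lemma~\ref{lem:fibre}. The triangle of a
$1\times1$ matrix collapses into $B\Cc$, and the four triangles of an array form
a disc with the stated boundary. The same argument applies over an interval.
\end{proof}

\begin{lem}\label{lem:theta}
Let $\gamma_1,\dots,\gamma_n$, where $n\ge5$, be distinct morphisms with the
same endpoints. They contain $n-1$ arrays whose boundary relations imply
$\gamma_1=\dots=\gamma_n$. These arrays can be divided into eight families,
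each consisting of pairwise disjoint arrays.
\end{lem}

\begin{proof}
Write $(a,b,c,d)$ for the array with boundary
$\gamma_a\gamma_b^{-1}\gamma_c\gamma_d^{-1}$. Take
\[
(1,3,4,5),\quad(2,3,4,5),\quad(1,2,3,4),\quad(1,2,3,5),
\]
and $(i-3,i-2,i-1,i)$ for $6\le i\le n$. The first two give $\gamma_1=\gamma_2$.
The next two then give $\gamma_3=\gamma_4=\gamma_5$, and the first gives
$\gamma_1=\gamma_5$. The rest follows by induction on $i$. Put each of the first
four arrays in its own family, and sort the others by $i$ modulo~$4$.
\end{proof}

\subsection{The template of a simplicial complex}

After replacing $Y$ by a triangulated mapping cylinder, we may assume that it is
a simplicial complex containing an embedded edge loop that maps to $1\in\ZZ$.
Let $V$ be the set of vertices of $\widetilde Y$, let $F$ be a disjoint copy of
its set of simplices, and let $\tau$ generate the deck group. The incidence
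graph on $V\sqcup F$ has a $\tau$-invariant spanning tree $\Gamma$. Indeed, its
quotient has a connected spanning subgraph whose only cycle is the one given by
our loop, and we take the preimage of this subgraph.

Choose $h:V\to\ZZ$ with $h(\tau v)=h(v)+1$. Put
$h(\sigma)=\min_{v\in\sigma}h(v)$ and $V_i=\{v:h(v)\le i\}$. Fix $b\ge1$ such
that $h(v)<h(\sigma)+b$ whenever $v\in\sigma$. Then
\[
Q=\{(i,A): i\in\ZZ,\ V_{i-b}\subset A\subset V_{i+b}\}
\]
is a periodic semilattice with coordinatewise joins and meets. We call $i$ the
\emph{clock} of $(i,A)$. For $\sigma\in F$ let
$q_\sigma=(h(\sigma),\sigma\cup V_{h(\sigma)-b})$.

Let $E$ be the directed graph whose vertices, which we call \emph{letters}, are
the elements of $V\sqcup F$, the \emph{hubs} $o_i$ for $i\in\ZZ$, and symbols
$f_{i,j}$ for $i\in\ZZ$ and $1\le j\le5$. Its edges are
\[
o_i\to f_{i,j}\to o_{i+1},
\qquad
o_{h(v)-3b}\to v\to\sigma\to o_{h(\sigma)+3b}\quad(v\in\sigma).
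\]
We specify when a letter has \emph{entered} and when it has \emph{left} at
$q=(i,A)$:
\begin{itemize}
\item $o_n$ has entered if $i\ge n$, and has left if $i\ge n+1$;
\item along each edge not of the form $v\to\sigma$, the head has entered exactly
when the tail has left;
\item $v$ has left if $v\in A$, and $\sigma$ has entered if $q\not\le q_\sigma$.
\end{itemize}
All these conditions persist as $q$ increases. For $v\in\sigma$, the definition
of $Q$ gives
\begin{equation}\label{eq:ends}
\begin{aligned}
i\le h(v)-3b+1&\implies v\text{ has not left and }\sigma\text{ has not entered},\\
i\ge h(\sigma)+3b-1&\implies v\text{ has left and }\sigma\text{ has entered}.
\end{aligned}
\end{equation}
So on any bi-infinite path in $E$, the letters that have left and the letters
that have entered form initial segments, the first contained in the second. We
also have
\begin{equation}\label{eq:rectangle}
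q\le q_\sigma\wedge q_{\sigma'},\quad v\in\sigma\cap A,\quad v'\in\sigma'\cap A
\quad\implies\quad v\in\sigma'.
\end{equation}
Indeed, if $v\notin\sigma'$ then $h(v)\le h(\sigma')-b\le h(v')-b$. This forces
$v'\notin\sigma$, and then $h(v')\le h(v)-b$ by symmetry, which is absurd.

For $q\le q'$, the \emph{word} of a bi-infinite path over $q\le q'$ is the
finite set of its letters that have entered at $q'$ and have not left at $q$.
Let $\Cc_1$ be the set of triples $(q,q',w)$ in which $w$ is such a word. The
objects are the triples with $q=q'$, written $(q,w)$. The initial object of
$(q,q',w)$ keeps the letters that have entered at $q$, and its final object
keeps those that have not left at $q'$.

\begin{lem}
With composition given by union of words, $\Cc_1$ is a template over $Q$.
\end{lem}

\begin{proof}
Suppose that two paths have the same word at $p$. We claim that there is a path
whose letters that have entered at $p$ are those of the first, and whose letters
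that have not left at $p$ are those of the second. If the word is nonempty,
splice at one of its letters. If it is empty, each path has an edge whose tail
has left and whose head has not entered. These edges have the forms
$v\to\sigma$ and $v'\to\sigma'$, and by \eqref{eq:rectangle} we can splice along
$v\to\sigma'$.

For $q\le p\le q'$, the word of a path over $q\le q'$ is the union of its words
over $q\le p$ and $p\le q'$, and it determines both. So composition is well
defined and factorizations are unique. Definition~\ref{def:template}(2) is
clear. Condition (3) holds because every path meets arbitrarily early and
arbitrarily late hubs, and each hub is joined to all later ones.
\end{proof}

Let $\Dd\subset\Cc_1$ be the subcategory of morphisms whose words contain no
hub.

\begin{lem}\label{lem:dowker}
The space $B\Dd$ is equivariantly homotopy equivalent to $\widetilde Y$.
\end{lem}

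\begin{proof}
The word of a morphism of $\Dd$ is contained in $\{v,\sigma\}$ for some edge
$v\to\sigma$. If it contains $v$, then so does the word of the initial object,
since otherwise it would contain the hub preceding $v$. The same holds for
$\sigma$ and the final object. So $\Dd$ is a poset.

Let $x_\sigma$ be the object with word $\{\sigma\}$ over the largest element of
$Q$ with clock $h(\sigma)+3b-1$. The contractible down-sets
$\Dd_\sigma=\{x:x\le x_\sigma\}$ cover $\Dd$. Let $\sigma_0,\dots,\sigma_n$ be
distinct, where $n\ge1$, and put $q_*=\bigwedge_jq_{\sigma_j}$. If the
$\sigma_j$ have a common vertex, then $(q_*,\emptyset)$ is an object of
$\bigcap_j\Dd_{\sigma_j}$.

Conversely, let $x=(q,w)$ lie in this intersection, with $q=(i,A)$. Then $w$
contains no element of $F$, so no $\sigma_j$ has entered and $q\le q_*$. If
$w=\{v\}$, then $v\in\bigcap_j\sigma_j$. If $w=\emptyset$, then each $\sigma_j$
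meets $A$, and \eqref{eq:rectangle} gives $v\in A\cap\bigcap_j\sigma_j$. In both
cases $x$ lies on a path through $v\to\sigma_0$ whose word at $q_*$ is empty, so
$x\le(q_*,\emptyset)$.

Thus $\bigcap_j\Dd_{\sigma_j}$ has a largest element if
$\bigcap_j\sigma_j\neq\emptyset$, and is empty otherwise. Our cover therefore
has the same nerve as the cover of $\widetilde Y$ by its closed simplices. The
equivalences in the nerve theorem, taken through the homotopy colimits of the
covers, are equivariant, so the result follows from (F4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:template}]
Call the subpaths $o_i\to f_{i,j}\to o_{i+1}$, $o_i\to v$ and
$\sigma\to o_{i+1}$ of $E$ \emph{steps}. By \eqref{eq:ends}, each step
determines a copy in $\Cc_1$ of the poset of elements of $Q$ with clock $i$ or
$i+1$. Let $S\subset N\Cc_1$ be the union of $N\Dd$ and the nerves of these
copies.

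A bi-infinite path divides the clock values into consecutive segments: a segment
$[i,i+1]$ for each step, and a segment $[h(v)-3b+1,h(\sigma)+3b-1]$ for each
edge $v\to\sigma$. If $\gamma$ is the morphism of this path over $q\le q'$, then
$S_\gamma$ consists of the chains in $[q,q']$ whose clocks lie in a single
segment. The clock takes every intermediate value on $[q,q']$, and the elements
of $[q,q']$ with clock in a given range are closed under joins. So $S_\gamma$ is
a finite sequence of contractible pieces, in which only consecutive pieces meet,
and they meet in contractible sets. By Lemma~\ref{lem:fibre}, the inclusion
$|S|\subset B\Cc_1$ is a homotopy equivalence.

The piece of $S$ belonging to a step is contractible, and it meets the other
pieces only in its two ends, which are disjoint and contractible. So, up to
homotopy relative to $B\Dd$, the space $B\Cc_1$ is $B\Dd$ with a graph attached.
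This graph has the hubs as its new vertices and one edge for each step.

We now apply Lemma~\ref{lem:insert}, using one new element of the semilattice
for each array. Represent the hub $o_i$ by the object over $(i,V_i)$. Among the
five morphisms from $o_i$ to $o_{i+1}$, take the four arrays of
Lemma~\ref{lem:theta}. They turn the five corresponding edges into a simply
connected $2$-complex of Euler characteristic one, which is contractible. Let
$H$ be the union of these complexes over all $i$. It too is contractible.

For each edge $(v,\sigma)$ of $\Gamma$, choose equivariantly one further array
of morphisms from $o_{h(v)-3b}$ to $o_{h(\sigma)+3b}$. One entry is to pass
through $v\to\sigma$, and the other three are to use no letter of $V\sqcup F$.
The resulting discs, together with the edges for the steps $o_i\to v$ and
$\sigma\to o_{i+1}$, form a cylinder $\Gamma\times[0,1]$ with one end attached
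to $B\Dd$ and the other to $H$. Since $\Gamma$ and $H$ are contractible, the
resulting template $\Cc$ has the property that $B\Dd\subset B\Cc$ is a homotopy
equivalence. Now use (F4) and Lemma~\ref{lem:dowker}.
\end{proof}

\section{From templates to higher-rank graphs}\label{sec:construction}

Fix $k\ge2$ and $a\ge1$, and let $\FF_a$ be the free group of rank $a$. Let
$\Sigma$ be the set $\FF_a^k$, ordered by declaring $\xi\le\xi'$ if each
coordinate of $\xi^{-1}\xi'$ is a positive or empty word. Let
$d:\Sigma\to\ZZ^k$ record exponent sums. Then $\Sigma$ is a $k$-graph whose
realization is a product of trees, so it is contractible by
Theorem~\ref{thm:B}. When $a=1$ it is just $\ZZ^k$. This section is devoted to
the following theorem.

\begin{thm}\label{thm:lefschetz}
Let $\Cc$ be a template. There are a finite-index subgroup $G$ of $\FF_a^k$, a
surjection $G\to\langle\tau\rangle$, a finite strongly connected $k$-graph
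$\Lambda$ with no sources, and a $k$-connected map
\[
X_\Lambda\longrightarrow(B\Cc\times B\Sigma)/G.
\]
If $a\ge2$, then $\Lambda$ is aperiodic.
\end{thm}

The idea is to give each point of $\ZZ^k$ a freely chosen label in a
semilattice. The join of the labels below a point tells us where we are in the
template, and the freedom in the labels supplies the connectivity. To obtain a
finite $k$-graph we must identify labels periodically and eventually forget
them. Forgetting creates unwanted loops, so we store the labels in a second
template in which these loops are filled in.

\subsection{Wires}

Let $Q$ be the semilattice of $\Cc$. Choose $q_0$ with $q_0\le\tau q_0$, for
example $\bigvee_{j\le0}\tau^jq$ for any $q$. Write ${\downarrow}q=\{p:p\le q\}$,
and put
\[
\kappa(q)=\min\{j:q\le\tau^jq_0\},\qquad
\rho(q)=\#({\downarrow}q\setminus{\downarrow}q_0)
       -\#({\downarrow}q_0\setminus{\downarrow}q).
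\]
Then $\kappa$ preserves joins and $\kappa(\tau q)=\kappa(q)+1$, while $\rho$ is
strictly increasing and $\rho(\tau q)=\rho(q)+\rho(\tau q_0)$. There are only
finitely many orbits of covering pairs in $Q$, so we can fix $e\ge1$ such that
$\kappa(q')\le\kappa(q)+e$ whenever $q'$ covers $q$.

For an integer $M$ to be fixed shortly, let $R$ be the semilattice obtained from
$\ZZ$ by inserting $8M$ incomparable elements between $j$ and $j+1$ for every
$j$. Put $\bar g=j+\frac12$ for these elements, and $\bar g=g$ for $g\in\ZZ$.
The set
\[
\widehat Q=\{(q,g)\in Q\times R:\kappa(q)\le g\le\kappa(q)+e\}
\]
is closed under joins and is a periodic semilattice. The function
$\rk(q,g)=\rho(q)+2\bar g$ is strictly increasing, and $\rk(\tau p)=\rk p+P$,
where $P=\rho(\tau q_0)+2$. The function $\rho-\rho(\tau q_0)\kappa$ is bounded,
and $g<g'$ whenever $\bar g<\bar g'$. So there is an integer $C\ge P$,
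\emph{independent of $M$}, such that $|\rk(q,g)-P\bar g|\le C$ on $\widehat Q$
and
\begin{equation}\label{eq:gap}
\rk p'\ge\rk p+C\implies p<p'.
\end{equation}
Since $C\ge P$, any $C$ consecutive integers include a value of $\rk$.

For $u\in\ZZ^k$ put $t(u)=\lfloor|u|/k\rfloor$ and
$j(u)=\lceil(t(u)+9C)/P\rceil$. Let
\[
L=12kC\cdot\{l\in\ZZ^k:|l|=0\}\quad\text{and}\quad U=\ZZ^k/L.
\]
We call the elements of $U$ \emph{wires}. The functions $t$ and $j$ descend to
$U$, and we let $\tau$ act on $U$ by adding $P\One$. The sets
$U_j=\{u\in U:j(u)=j\}$ are finite and satisfy $\tau U_j=U_{j+1}$. We now fix
$M=\#U_0$.

A wire $u$ has \emph{started} at $g\in R$, or at $p=(q,g)\in\widehat Q$, if
$g>j(u)$. It has \emph{finished} if $g\ge j(u)+1$. From
$|\rk p-P\bar g|\le C$ we get
\begin{equation}\label{eq:delay}
\begin{aligned}
u\text{ has started at }p&\implies t(u)<\rk p-8C,\\
u\text{ has not finished at }p&\implies t(u)>\rk p-12C.
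\end{aligned}
\end{equation}
If $u\le m$ in $\ZZ^k$ and $t(u)>t(m)-12C$, then the coordinates of $m-u$ lie in
$[0,12kC)$. Hence
\begin{equation}\label{eq:distinct}
\{u\in\ZZ^k:u\le m,\ t(u)>t(m)-12C\}\ \text{ injects into }U.
\end{equation}

Let $A_t=\{p\in\widehat Q:t\le\rk p<t+2C\}$. For every $p\in\widehat Q$,
\begin{equation}\label{eq:labels}
A_t\cap{\downarrow}p\ne\emptyset\iff t\le\rk p,
\qquad\text{and}\qquad A_{\rk p}\cap{\downarrow}p=\{p\}.
\end{equation}
To see that the set is nonempty when $t\le\rk p$, use $p$ itself if
$\rk p<t+2C$, and otherwise any element of rank in $[t,t+C)$. Choose
$Z=\{1,\dots,n\}$ with $n\ge5$ large enough that there are surjections
$\ell_t:Z\to A_t$, and choose these so that $\ell_{t+P}=\tau\circ\ell_t$.

We store the values of the wires in a template $\Ww$ over $R$. Begin with the
free category having one object for each $j\in\ZZ$ and generators $Z^{U_j}$ from
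$j$ to $j+1$. Order the sets $U_j$ linearly and equivariantly. For $u\in U_j$, a
\emph{$u$-line} is a subset of $Z^{U_j}$ on which coordinate $u$ varies freely,
all earlier coordinates equal $1$, and all later coordinates are fixed. Distinct
$u$-lines are disjoint. For each $u\in U_j$ and each of the eight families in
Lemma~\ref{lem:theta}, insert one element between $j$ and $j+1$ carrying the
arrays of that family in all the $u$-lines. Let $\Ww$ be the template given by
Lemma~\ref{lem:insert}, and let $\Tt$ be the full subcategory of $\Cc\times\Ww$
lying over $\widehat Q$.

\begin{lem}\label{lem:T}
The projection $B\Tt\to B\Cc$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Any element of $Z^{U_j}$ can be moved along lines to $(1,\dots,1)$ by resetting
its coordinates in order. There are $(n-1)(1+n+\dots+n^{M-1})=n^M-1$ arrays in
$Z^{U_j}$. So the $n^M$ edges from $j$ to $j+1$ and the corresponding discs form
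a simply connected $2$-complex of Euler characteristic one. By
Theorem~\ref{thm:B} in rank one and Lemma~\ref{lem:insert}, the part of $\Ww$
over any interval with integer endpoints is contractible.

Let $\gamma\in\Cc$ lie over $q\le q'$. By Lemma~\ref{lem:fibre} it suffices to
show that $\Tt\times_\Cc[\gamma]$ is contractible. Project it to the part of
$\Ww$ over $[\kappa(q),\kappa(q')+e]$ and apply Lemma~\ref{lem:fibre} again. The
fibre at a morphism over $g\le g'$ is the poset
$\widehat Q\cap([q,q']\times[g,g'])$. As $p$ runs along a maximal chain of
$[q,q']$, the intervals $[\kappa(p),\kappa(p)+e]$ cover
$[\kappa(q),\kappa(q')+e]$, so this poset is nonempty. It is finite and closed
under joins, so it has a largest element.
\end{proof}

Each $z\in Z^U$ determines objects $z(g)$ and morphisms $z(g,g')$ of $\Ww$, and
every morphism arises in this way. The \emph{residue} of the wire $u$ at $g$ is
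the part of $z_u$ that is still undecided there. It is $z_u$ itself if $u$ has
not started, it is the column containing $z|_{U_{j(u)}}$ if $z(g)$ is an array
in a $u$-line, and otherwise it is trivial. Write $H_u(w)$ for the set of
possible residues at an object $w$. In the same three cases, let $Z_u(z,g)$ be
respectively $Z$, the two values taken by coordinate $u$ in the row containing
$z|_{U_{j(u)}}$, and $\{z_u\}$. The construction in Lemma~\ref{lem:insert} shows
the following.
\begin{enumerate}
\item[(W1)] The sets $Z_u(z,g)$ contain $z_u$ and shrink as $g$ increases. If
$z'\in\prod_uZ_u(z,g)$, then $z'(g_0,g)=z(g_0,g)$ for all $g_0\le g$.
\item[(W2)] Taking residues is a bijection $Z_u(z,g)\to H_u(z(g))$.
\item[(W3)] For $g\le g'$, the residue of $u$ at $g$ is determined by $z(g,g')$
and the residue of $u$ at $g'$.
\end{enumerate}
So a morphism $\beta$ from $w$ to $w'$ induces maps $\beta^*:H_u(w')\to H_u(w)$,
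functorially in $\beta$. Under (W2) these maps become the inclusions in (W1).

\subsection{The $k$-graph}

For $\xi\in\Sigma$ put $t(\xi)=t(d(\xi))$, and let $U(\xi)$ be the image in $U$
of $\{u\in\ZZ^k:u\le d(\xi)\}$. For $z\in Z^U$ define
\[
c(\xi,z)=\bigvee_{u\in U(\xi)}\ell_{t(u)}(z_u)\in\widehat Q.
\]
By \eqref{eq:gap}, the terms with $t(u)\le t(\xi)-3C$ lie below the term for
$u=d(\xi)$, so this is a finite join. It is increasing in $\xi$. Every term lies
below any element of rank in $[t(\xi)+3C,t(\xi)+4C)$, so
\begin{equation}\label{eq:window}
t(\xi)\le\rk c(\xi,z)<t(\xi)+4C.
\end{equation}
By \eqref{eq:delay}, none of the wires with $t(u)>t(\xi)-3C$ has started at
$c(\xi,z)$.

Consider quadruples $(\xi,y,w,\eta)$ in which $\xi\in\Sigma$, the pair $(y,w)$
is an object of $\Tt$, and $\eta\in\prod_{u\in U(\xi)}H_u(w)$. They are the
objects of a category. There are morphisms from $(\xi,y,w,\eta)$ to
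$(\xi',y',w',\eta')$ only if $\xi\le\xi'$, and then they are the morphisms
$(\alpha,\beta)$ of $\Tt$ from $(y,w)$ to $(y',w')$ with
$\beta^*\eta'_u=\eta_u$ for all $u\in U(\xi)$. This category has unique
factorizations over $\Sigma\times\widehat Q$, because $\eta'$ determines the
residues at any intermediate object.

Suppose that $(y,w)$ lies over $p=(q,g)$. We say that $z\in Z^U$ \emph{induces}
$(\xi,y,w,\eta)$ if $z(g)=w$ and $\eta$ consists of the residues of $z$. The
quadruple is \emph{admissible} if $p=c(\xi,z)$ for some $z$ that induces it. In
that case $p=c(\xi,z)$ for every $z$ that induces it, because the wires that
determine the join have not started, so that $\eta$ records their values.

Let $\widetilde\Lambda$ be the full subcategory on the admissible quadruples.
The group $G=d^{-1}(L\oplus\ZZ P\One)$ has finite index in $\FF_a^k$. It acts on
$\Sigma$ by left translation. It acts on $U$ and $\Tt$ through the map that
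kills $L$ and sends $P\One$ to $\tau$. So $G$ acts freely on
$\widetilde\Lambda$, and we put $\Lambda=\widetilde\Lambda/G$.

\begin{lem}\label{lem:kgraph}
With degrees inherited from $\Sigma$, the category $\Lambda$ is a finite
strongly connected $k$-graph with no sources. It is aperiodic if $a\ge2$.
\end{lem}

\begin{proof}
Let $\lambda\in\widetilde\Lambda$ lie over $\xi\le\xi'$. By (W1) and (W2) there
is a $z$ that gives the $\Ww$-component of $\lambda$ and induces its final
object. Then $z$ induces every quadruple through which $\lambda$ factors. In
particular, $\lambda$ lies over $c(\xi,z)\le c(\xi',z)$. Let
$\xi''\in[\xi,\xi']$. The intermediate quadruple over $(\xi'',p)$ is admissible
exactly when $p=c(\xi'',z)$, and this element lies between $c(\xi,z)$ and
$c(\xi',z)$. So $\lambda$ has exactly one factorization in $\widetilde\Lambda$
through $\xi''$. Hence $\widetilde\Lambda$, and with it $\Lambda$, has the
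factorization property.

By \eqref{eq:window}, only finitely many admissible quadruples lie over each
$\xi$; note that all but finitely many wires in $U(\xi)$ have finished. With
Definition~\ref{def:template}(2), this shows that $\Lambda$ is finite.

Take admissible quadruples $(\xi,y,w,\eta)$ and $(\xi',y',w',\eta')$. For all
large $j$ we can translate the second by an element of $G$ with exponent sums
$jP\One$ so that $\xi\le\xi'$. If $j$ is large enough, there is then a morphism
of $\Cc$ from $y$ to $y'$. Moreover $(w,\eta)$ constrains only wires that have
finished at $w'$, whereas $(w',\eta')$ constrains only wires that have not. So a
single $z$ induces both quadruples, and it supplies the $\Ww$-component of a
morphism between them. Thus $\Lambda$ is strongly connected.

If $z$ induces a vertex over $\xi$ and $\xi'\ge\xi$, we obtain a path from that
vertex to one over $\xi'$ by following $z$ in $\Ww$ as far as $c(\xi',z)$ and
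extending arbitrarily in $\Cc$. So every finite or infinite path in the
one-vertex $k$-graph $\Sigma/\FF_a^k$ lifts to $\Lambda$, starting at any
vertex. Hence $\Lambda$ has no sources. If $a\ge2$, a $k$-tuple of sequences of
generators, none eventually periodic, is an infinite path in $\Sigma/\FF_a^k$
with pairwise distinct shifts. Its lifts have the same property.
\end{proof}

\subsection{Connectivity}

The next lemma is a variant of the familiar fact that a join of $k$ nonempty
sets is $(k-2)$-connected.

\begin{lem}\label{lem:link}
For each nonempty $J\subset\{1,\dots,k\}$ let $Z_J$ be a nonempty finite set.
The poset of pairs $(I,\zeta)$ with $\emptyset\ne I\subset\{1,\dots,k\}$ and
$\zeta\in\prod_{\emptyset\ne J\subset I}Z_J$, ordered by extension, is
$(k-2)$-connected.
\end{lem}

\begin{proof}
This is the face poset of a regular cell complex that is a union of
$(k-1)$-simplices, one for each $\zeta\in\prod_JZ_J$. Choose a base point in
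each $Z_J$. Adjoin the simplices in order of the number of $J$ for which
$\zeta_J$ is not the base point, and let $I_\zeta$ be the union of these $J$.
Each simplex after the first meets the earlier ones in its faces
$I\not\supset I_\zeta$. These faces form its whole boundary if
$I_\zeta=\{1,\dots,k\}$, and a cone otherwise. So the complex is homotopy
equivalent to a wedge of $(k-1)$-spheres.
\end{proof}

Let $\Pi$ be the poset of pairs $(\xi,\zeta)$ with $\xi\in\Sigma$ and
$\zeta\in Z^{U(\xi)}$, ordered by extension. We regard $c$ as an
order-preserving map $\Pi\to\widehat Q$, and call $|d(\xi)|$ the \emph{level} of
$(\xi,\zeta)$. Each $z\in Z^U$ gives a copy
$\Sigma_z=\{(\xi,z|_{U(\xi)}):\xi\in\Sigma\}$ of $\Sigma$ in $\Pi$.

\begin{lem}\label{lem:down}
A down-set of $\Pi$ that agrees with $\Sigma_z$ below some level is
$(k-2)$-connected. If it also contains $\Sigma_z$, it is $(k-1)$-connected.
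\end{lem}

\begin{proof}
The elements strictly below $(\xi,\zeta)$ form a copy of
$\{\xi':\xi'<\xi\}$. Replacing a path that ends at $\xi$ and has degree $m$ by
its final segment of degree $m\wedge\One$ retracts this poset onto the opposite
of one as in Lemma~\ref{lem:link}. So it is $(k-2)$-connected by (F1).

Let $\Sigma_0$ be the part of $\Sigma_z$ below the given level. Adjoining the
higher levels in turn and using (F2), we see that the inclusions of $\Sigma_0$
in $\Sigma_z$ and in our down-set are both $(k-1)$-connected. Since $\Sigma_z$
is contractible, $\Sigma_0$ is $(k-2)$-connected, and hence so is the down-set.
If the down-set contains $\Sigma_z$, then the surjection on $\pi_{k-1}$ induced
by the inclusion of $\Sigma_0$ factors through the trivial group.
\end{proof}

Fix a morphism $\gamma$ of $\Tt$ over $p_0\le p_1$, and fix $z\in Z^U$ giving
its $\Ww$-component. For $p=(q,g)\in\widehat Q$ write $Z_u(p)=Z_u(z,g)$. Using
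(W2) to convert residues into values, we identify
$\widetilde\Lambda\times_\Tt[\gamma]$ with the subposet
\[
\Ff_\gamma=\{(\xi,\zeta)\in\Pi:p_0\le c(\xi,\zeta)\le p_1,\
\zeta_u\in Z_u(c(\xi,\zeta))\text{ for all }u\}.
\]
Extending $\gamma$ along $z$ corresponds to inclusion of these subposets. For
$p_0\le p'\le p\le p_1$, consider the down-set of $\Ff_\gamma$ given by
\[
\Ee(p',p)=\{(\xi,\zeta)\in\Pi:p_0\le c(\xi,\zeta)\le p',\
\zeta_u\in Z_u(p)\text{ for all }u\}.
\]

\begin{lem}\label{lem:piece}
If $\rk p'>\rk p-5C$, then $\Ee(p',p)$ is $(k-2)$-connected.
\end{lem}

\begin{proof}
Let $Z'_u=\{x\in Z_u(p):\ell_{t(u)}(x)\le p'\}$. If $u$ has started at $p$, then
by \eqref{eq:delay} its labels have rank less than $\rk p-6C$, so $Z'_u=Z_u(p)$
by \eqref{eq:gap}. If not, then $Z_u(p)=Z$. So by \eqref{eq:labels}, $Z_u'$ is
nonempty exactly when $t(u)\le\rk p'$. Dropping the condition $p_0\le c$ from
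the definition of $\Ee(p',p)$ therefore gives
\[
\Pi'=\{(\xi,\zeta)\in\Pi:t(\xi)\le\rk p',\ \zeta_u\in Z'_u\text{ for all }u\}.
\]
This is $(k-2)$-connected by Lemma~\ref{lem:down}.

The set $\Ee(p',p)$ is an up-set of $\Pi'$. It contains every element with
$t(\xi)=\rk p'$, since for such an element \eqref{eq:labels} forces the label of
the wire $d(\xi)$ to be $p'$. Build $\Pi'$ from $\Ee(p',p)$ by adjoining the
remaining elements in order of decreasing level. Each $x=(\xi,\zeta)$ is then
attached along $\{x'\in\Pi':x'>x\}$. By (F2), it suffices to show that this
poset is $(k-2)$-connected.

Put $m=d(\xi)$. By truncating paths as in Lemma~\ref{lem:down}, we may restrict
to the elements $(\xi',\zeta')$ with $d(\xi')\le m+\One$. Since
$t(\xi)<\rk p'$, we have $t(m+\One)\le\rk p'$, so $Z'_u\ne\emptyset$ for all
$u\le m+\One$. If $Z'_u$ has more than one element, then $u$ has not finished at
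$p$. So by \eqref{eq:delay} and \eqref{eq:distinct}, the points $u\le m+\One$
with $\#Z'_u>1$ are finite in number and represent distinct wires. Their values
can therefore be chosen independently.

Our poset is thus the one in Lemma~\ref{lem:link}. Here $I$ is the support of
$d(\xi')-m$, and $Z_J$ is the product of the $Z'_u$ over those $u\le m+\One$ for
which $\{i:u_i=m_i+1\}=J$, with an extra factor for the $a$ generators when $J$
is a singleton.
\end{proof}

\begin{lem}\label{lem:whole}
The poset $\Ff_\gamma$ is $(k-2)$-connected.
\end{lem}

\begin{proof}
It is the union of the down-sets $\Ee(p,p)$ for $p\in[p_0,p_1]$, each of which
is $(k-2)$-connected. Adjoin them in order of rank. For $p>p_0$, the set
$\Ee(p,p)$ meets the earlier ones in its elements with $c<p$. This intersection
is the union of the $\Ee(p',p)$ over the maximal elements $p'$ of $[p_0,p)$.
Moreover $\Ee(p',p)\cap\Ee(p'',p)=\Ee(p'\wedge p'',p)$, where the meet is taken
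in $[p_0,p]$. By (F3) and Lemma~\ref{lem:piece}, it suffices to show that every
meet of such maximal elements has rank greater than $\rk p-5C$.

Choose $p_*$ with $\rk p-2C<\rk p_*\le\rk p-C$. Then $p_*<p$, so no maximal
element $p'$ of $[p_0,p)$ is strictly below $p_*$. By \eqref{eq:gap},
$\rk p'>\rk p-3C$. Now choose $p_{**}$ with $\rk p-5C<\rk p_{**}\le\rk p-4C$.
Then $p_0\vee p_{**}$ lies below every such $p'$, and so below their meets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
We apply Lemma~\ref{lem:fibre}(2), with $n=k-1$, to
$N\widetilde\Lambda\to N\Tt$. The first hypothesis is Lemma~\ref{lem:whole}. For
the second, keep $\gamma$ and $z$ as above, and let
\[
\Ff^+=\{(\xi,\zeta)\in\Pi:\zeta_u\in Z_u(p_0\vee c(\xi,\zeta))
\text{ for all }u\}.
\]
By (W1) this is a down-set of $\Pi$ containing $\Ff_\gamma$ and $\Sigma_z$. At
sufficiently low levels all wires in $U(\xi)$ have finished at $p_0$, so $\Ff^+$
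agrees with $\Sigma_z$ there. By Lemma~\ref{lem:down}, every $(k-1)$-sphere in
$B\Ff_\gamma$ is null-homotopic in $B\Ff^+$. The null-homotopy involves only
finitely many elements. Extend $\gamma$ along $z$ to a morphism $\gamma'$ over
an interval containing their images under $c$. These elements then lie in
$\Ff_{\gamma'}$, as required.

So $B\widetilde\Lambda\to B\Tt$ is $k$-connected. By Lemma~\ref{lem:T} and the
contractibility of $\Sigma$, so is the $G$-equivariant map
$B\widetilde\Lambda\to B\Cc\times B\Sigma$. Both actions are free, so we obtain
a $k$-connected map $B\Lambda\to(B\Cc\times B\Sigma)/G$.
Theorem~\ref{thm:B} and Lemma~\ref{lem:kgraph} complete the proof.
\end{proof}

\section{Homotopy groups of strongly connected higher-rank graphs}\label{sec:main}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $k\ge2$, and let $Y$ and $K$ be finite connected CW-complexes.
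\begin{enumerate}
\item There is a finite strongly connected $k$-graph $\Lambda$ with no sources
and a $k$-connected map $X_\Lambda\to Y\times\TT^{k-1}$ if and only if
$H^1(Y;\ZZ)\ne0$.
\item There is a finite, strongly connected, aperiodic $k$-graph $\Lambda$ with
no sources and a $k$-connected map $X_\Lambda\to K\times A$, where $A$ is a
finite cover of a product of $k$ figure-eights. In particular $A$ is aspherical.
\end{enumerate}
\end{thm}

The necessity in (1) comes from the following lemma, which also explains why
some factor resembling a torus must appear.

\begin{lem}\label{lem:cup}
Let $\Lambda$ be a nonempty finite $k$-graph with no sources. Then there are $k$
classes in $H^1(X_\Lambda;\RR)$ whose product is nonzero.
\end{lem}

\begin{proof}
The degree functor induces a map $X_\Lambda\to X_{\NN^k}=\TT^k$. For each
$n\ge1$ choose a path of degree $n\One$, and form the average of its $n^k$ unit
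cubes. This real cellular chain maps to the fundamental cycle of $\TT^k$, and
its boundary has $\ell^1$-norm at most $2k/n$. Since $\Lambda^{\One}$ is finite,
these chains have a limit point, which is a cycle mapping to the fundamental
cycle. So the pullbacks of the $k$ coordinate classes have nonzero product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Lambda$ is as in (1), then Lemma~\ref{lem:cup} shows that the first Betti
number of $Y\times\TT^{k-1}$ is at least $k$. Hence $H^1(Y;\ZZ)\neq0$.

Conversely, suppose that $H^1(Y;\ZZ)\ne0$. Choose a surjection
$\pi_1(Y)\to\ZZ$, and apply Theorem~\ref{thm:lefschetz} to the template of
Proposition~\ref{prop:template}. We obtain a $k$-connected map
$X_\Lambda\to(\widetilde Y\times B\Sigma)/G$. If $a=1$, then
$G\cong\ZZ\times\ZZ^{k-1}$, where the first factor acts on $\widetilde Y$ as the
deck group and the second acts trivially. Since $B\Sigma$ is a contractible free
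$G$-complex, the target is homotopy equivalent to $Y\times\TT^{k-1}$. This
proves (1).

For (2), take $a=2$, $Y=K\times\TT$ and $\widetilde Y=K\times\RR$. The target is
then homotopy equivalent to $K\times X_\Sigma/G$.
\end{proof}

\begin{cor}
Let $k\ge2$.
\begin{enumerate}
\item For a finitely presented group $H$, the group $H\times\ZZ^{k-1}$ is the
fundamental group of a finite strongly connected $k$-graph with no sources if
and only if $H$ maps onto $\ZZ$.
\item For any finitely generated abelian groups $A_2,\dots,A_{k-1}$, there is a
finite strongly connected $k$-graph $\Lambda$ with no sources such that
$\pi_i(X_\Lambda)\cong A_i$ for $1<i<k$. We can require in addition either that
$\pi_1(\Lambda)\cong\ZZ^k$ or that $C^*(\Lambda)$ is simple.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{thm:main}(1) to a presentation complex of $H$. The
converse follows from Lemma~\ref{lem:cup}. For (2), let $K$ be the $k$-skeleton
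of a model of $\prod_iK(A_i,i)$ with finite skeleta. Apply
Theorem~\ref{thm:main}(1) to $Y=K\times\TT$, or Theorem~\ref{thm:main}(2) to
$K$. In the second case $\Lambda$ is aperiodic and cofinal, so $C^*(\Lambda)$ is
simple by \cite[Proposition~4.8]{KP}.
\end{proof}

\begin{rmk}
The range of degrees is optimal. Let $K=S^k\cup_2e^{k+1}$, so that $K$ is
$(k-1)$-connected and $\pi_k(K)=\ZZ/2\ZZ$. If $\Lambda$ is any connected
$k$-graph with $\pi_i(X_\Lambda)=0$ for $1<i<k$, then $\pi_k(X_\Lambda)$ is the
$k$th homology group of the universal cover of $X_\Lambda$. This cover has
dimension at most $k$, so the group is free abelian and differs from $\pi_k(K)$.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:main}(1) settles the question for targets of the form
$Y\times\TT^{k-1}$. It does not classify the homotopy types of all finite
strongly connected $k$-graphs. We also do not know whether the $k$-graph in
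Theorem~\ref{thm:main}(1) can always be chosen aperiodic, or whether
$K\times\TT^k$ can always be approximated in the same range by a finite
$k$-graph with a single vertex.
\end{rmk}

\end{document}
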